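# The Minimum Age of Information in MIMO Broadcast Channels: Closed Forms and a Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study status updating over a noise-free broadcast channel with $M$ transmit antennas, $K$ users with $N$ antennas each, and updates of $B$ symbols. For two users with $N<M<2N$, Feng and Yang bounded the minimum summed average age of information (AoI) within a factor of two, and recent work expresses it as a minimum cycle mean. We show that, throughout this range, it lies between $L-1$ and $L+2$, where
$$L=\frac BN\min\Big\{4,\ 2+\frac{4N}{M}-\frac{M}{2N}\Big\}.$$
The lower bound is attained for infinitely many $B$ at every pair $(M,N)$. The best strategy changes at $M/N=2\sqrt3-2$, from serving one user at a time to alternating short and long transmissions for each user. For $M/N\ge1.55$ we give the exact optimum for all large $B$. For every $(K,M,N,B)$ we determine the optimum within a factor $70/67$ and an additive $O(K)$.

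## I. Introduction

The AoI of a receiver is the time since the generation of the freshest update it holds [3]. Minimizing it differs from maximizing throughput: a source may, for instance, gain by waiting [4]. Age-optimal scheduling has been studied for broadcast networks that serve one user per slot [5], for cyclic service of several sources [6], and for a link with a choice of blocklengths [7].

Feng and Yang [1] introduced the MIMO version, in which spatial dimensions are divided among the users. They treated single-antenna users, and two users outside the range $N<B$, $N<M<2N$. Within that range they proved the lower bound $\lceil 2B/N\rceil$ and gave a scheme with AoI about $4B/N$.

Feng, Gong and Zhang [2] recently showed that the optimum of any $(K,M,N,B)$ system is the minimum cycle mean of a finite graph. This gives an algorithm for each instance, on a graph that grows with the parameters. They also give structural lower bounds, explicit optima for a family in which every delivery takes the minimum time, and the optimum for $(2,9,7,12)$. We use their reduction from precoding to scheduling, and ask how the optimum depends on the parameters.

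We make three contributions.

First, we determine the two-user optimum on the whole range $N<M<2N$ to within three slots, and exactly under divisibility conditions. The converse redistributes cost locally among neighboring transmissions, in the manner of discharging proofs in graph theory.

Second, for $M/N\ge1.55$ we remove the divisibility conditions for all large updates.

Finally, for any number of users we give explicit bounds whose leading terms differ by less than $4.5\%$. They come with an exact formula for a class that includes all single-antenna systems. This formula corrects Theorem 1(ii) of [1].

*Notation:* We write $x_+=\max\{x,0\}$, $b=B/N$, $m=M/N$, $p=\lfloor m\rfloor$ and $\theta=m-p$.

## II. Problem Formulation

We use the model of [1]. At the start of each slot, each source generates an update of $B$ symbols. User $k$ receives $\mathbf H^{(k)}_t\mathbf x_t$, where $\mathbf x_t$ is linear in the updates generated so far. The current channel is known to all terminals, and all its submatrices have full rank.

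If the freshest update decoded by user $k$ by the end of slot $t$ was generated in slot $s$, then $\delta^{(k)}_t=t-s+1$. Let $\Delta^*$ be the infimum over policies of
$$\sum_k\limsup_{T\to\infty}\frac1T\,\mathbb E\sum_{t=1}^T\delta_t^{(k)}.$$

A *trace* allocates, in each slot, uncoded symbols of updates already generated: at most $N$ per user and at most $M$ in total. An update is delivered once all $B$ of its symbols have been allocated.

**Proposition 1** ([2, Theorem 3.1, Corollary 3.2, Proposition 3.4]; see also [1, Lemma 3]). *Every trace can be implemented by causal linear precoding. Conversely, for every policy, horizon and realization, there is a trace with initial ages $1$ whose ages are no larger up to that horizon. In this trace each user's updates are served one after another, possibly sharing a slot, and each is generated in its first service slot.*

We also use a continuous model whose time unit is $b$ slots. A *fluid schedule* consists of rates $r_k(t)\in[0,1]$ with $\sum_kr_k(t)\le m$ and, for each user, *windows* $[s_j,e_j]$ with disjoint interiors. The user's rate integrates to $1$ over each of its windows, so $S_j:=e_j-s_j\ge1$. The age $a_k(t)$ is $t-s_j$ for the last window of user $k$ with $e_j\le t$. It is $t$ if there is no such window.

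**Lemma 1.**

(i) *If $\int_0^T\sum_ka_k\ge\Lambda T-o(T)$ uniformly over fluid schedules, then $\Delta^*\ge b\Lambda-K/2$.*

(ii) *If a fluid schedule with rational period has summed average age $\Lambda$, then $\Delta^*\le b\Lambda+K$. If its endpoints are slot boundaries, then $\Delta^*\le b\Lambda-K/2$.*

*Proof.* Measure time in slots.

(i) Take the trace of Proposition 1 and spread each user's allocation uniformly over each slot. This gives a fluid schedule with $a_k(t+\tau)\le\delta^{(k)}_t+\tau$ for integer $t$ and $0\le\tau<1$. Integrate and take expectations.

(ii) Delay the schedule by $\tau\in[0,1)$. Use each window $[s,e]$ for the update generated at time $\lfloor s\rfloor$, with deadline $\lceil e\rceil$, omitting repeated updates. Integrating the rates over slots gives a fractional flow from updates through user–slot pairs to slots. The capacities are integers, so every finite set of updates has an integral allocation. König's lemma gives an infinite trace.

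This trace has $\delta_t^{(k)}\le\lceil a_k(t)\rceil$, and averaging over $\tau$ gives the first claim. For the second, take $\tau=0$ and note that $\int_t^{t+1}a_k=a_k(t)+\frac12$. ∎

## III. Main Results

Let $m_*=2\sqrt3-2\approx1.464$ and
$$\Lambda(m)=\min\Big\{4,\ 2+\frac4m-\frac m2\Big\}.$$
The two terms are equal at $m=m_*$.

**Theorem 1.** *For every $(2,M,N,B)$ system with $N<M<2N$,*
$$b\Lambda(m)-1\le\Delta^*\le b\Lambda(m)+2 .$$
*The lower bound is an equality if $N\mid B$ and either $m\le m_*$ or $M\mid4B$.*

**Theorem 2.** *For each $m\in[1.55,2)$ there is $b_0$ such that every two-user system with $M/N=m$ and $B/N\ge b_0$ has*
$$\Delta^*=2(q+w)-\frac{M(q^2+q+2w^2)}{4B},\qquad w=\Big\lceil\frac BN\Big\rceil,\quad q=\Big\lfloor\frac{4B}M\Big\rfloor .$$

For general $K$, replacing $N$ by $\min\{M,N\}$ and then $M$ by $\min\{M,KN\}$ does not change the set of traces. The next result therefore covers all systems.

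**Theorem 3.** *Let $N\le M\le KN$, and put*
$$U_1=K+\frac{K^2}{2p},\qquad U_2=\frac{K(p+1)}m+\frac{K^2}{2m},\qquad U=\min\{U_1,U_2\}.$$

(i) *We have $\frac{67}{70}\,bU-\frac K2\le\Delta^*\le bU+K$.*

(ii) *If $\theta\le p/(K+p)$, the factor $\frac{67}{70}$ can be replaced by $1$. If also $N\mid B$, then*
$$\Delta^*=K(b+q)-\frac{p\,q(q+1)}{2b},\qquad q=\Big\lfloor\frac{Kb}p\Big\rfloor .$$

*Remark 1.* Part (ii) covers every system with $N=1$. For $(3,2,1,2)$ it gives $9$, whereas [1, Theorem 1(ii)] states $9.5$. To attain $9$, start one two-slot update in every slot, cycling through the users. Each age then repeats $2,3,4$. When $\theta=0$, the converse needs only minimum durations and interdelivery times, as in the bounds of [5] and [2, Section 6], and we claim no novelty for that argument.

Sections IV and V prove Theorem 1, with one lemma deferred to the Appendix. Sections VI and VII prove Theorems 2 and 3.

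## IV. Achievable Schemes for Theorem 1

Here $m=1+\theta$ with $0<\theta<1$. The first scheme is the fluid form of the scheme in [1].

**Definition 1 (Alternating updating).** Serve the users in turn, each at rate $1$ for one time unit.

Each age runs from $1$ to $3$, so the summed average age is $4$.

**Definition 2 (Fast–slow updating).** Use frames of length $P=4/m$. Within a frame, the rates are $(1,\theta)$ on $[0,1]$, then $(m/2,m/2)$ on $[1,P-1]$, and then $(\theta,1)$ on $[P-1,P]$. User 1 has windows $[0,1]$ and $[1,P]$. User 2 has windows $[0,P-1]$ and $[P-1,P]$.

Each long window receives $\theta+(P-2)m/2=1$, so the schedule is feasible. In each period, each age runs once from $1$ to $P$ and once from $P-1$ to $P$. The summed average age is therefore
$$P+2-\frac2P=2+\frac4m-\frac m2 .$$

Lemma 1(ii) now gives the upper bounds in Theorem 1, including the cases of equality. For example, in the $(2,8,5,10)$ system the allocations $(5,3),(5,3),(4,4),(3,5),(3,5)$ give the optimum $6.4$, while alternating updating gives $7$.

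## V. Converse of Theorem 1

Increasing $m$ enlarges the set of schedules, so we may assume $m_*\le m<2$. Put $\lambda=\Lambda(m)/2\le2$.

### A. Reduction to a normal form

Call a fluid schedule on the whole line *cyclic* if both users have windows and a shift by some $T>0$ preserves the schedule, possibly exchanging the users. Sums below are over one period.

A *gap* is the interval between two consecutive windows of one user. These windows are its *ends*. Write $G\ge0$ for its length and $S,S'$ for the lengths of its ends. Let $X_j$ be the time between the start of window $j$ and the start of the same user's previous window. The usual area computation [3] gives
$$\int_0^T(a_1+a_2)=\sum_j\Big(\frac{X_j^2}2+X_jS_j\Big)=\sum_{\rm gaps}\Big[\frac{(S+S')^2}4+\frac{SS'}2+\frac{G^2}2+G(S+S')\Big],\tag{1}$$
$$2T=\sum_jX_j=\sum_{\rm gaps}\Big(G+\frac{S+S'}2\Big).\tag{2}$$

It suffices to prove that every cyclic schedule satisfies
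$$\Phi:=\int_0^T(a_1+a_2-2\lambda)\ge0 .$$
Indeed, consider a schedule on $[0,T]$ with total area at most $4T$. Its ages are $O(\sqrt T)$. Drop unfinished windows, append one unit window for each user, and repeat. The area per period exceeds the original area by at most $O(\sqrt T)$, so Lemma 1(i) applies.

A window is *nested* if it lies in a window of the other user, and *outer* otherwise. If two windows coincide, we declare just one of them nested, consistently across periods. Outer windows are ordered by their starts, and two consecutive ones are *neighbors*. An outer window is a *host* if it contains a nested window, and *plain* otherwise. Two neighbors meet at a *crossing* if they belong to different users, and at a *seam* otherwise.

**Lemma 2.** *If some cyclic schedule has $\Phi<0$, then one with $\Phi<0$ has the following properties.*

1. *The windows cover the line.*
2. *The total rate is $1$ where one window is open, and $m$ where two are open.*
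3. *Every seam joins a host and a plain window.*

*Proof.* Fix the number $n$ of windows per period. We may take the rates constant between consecutive endpoints. By (1) and (2), $\Phi\ge2T^2/n-2\lambda T$, so $T$ is bounded when $\Phi<0$. A minimizer of $\Phi$ thus exists by compactness. Choose one with the fewest seams.

Deleting an uncovered interval decreases some of the $X_j$. This decreases $\Phi$, because those windows have $X_j+S_j>2\ge\lambda$. If property 2 fails, some window can be served faster and ended earlier, which also decreases $\Phi$.

Consider a seam at time $t$ between windows $J,J'$ of user 2. No window of user 1 has $t$ in its interior, since it would be an outer window between $J$ and $J'$. Let $\tau_k$ be the time from $t$ to the next delivery to user $k$. Exchanging the users after $t$ changes the area by $-(a_1(t)-a_2(t))(\tau_1-\tau_2)$.

We have $a_1(t)\le a_2(t)$ if $J$ is a host, and the reverse inequality otherwise. Likewise, $\tau_1\le\tau_2$ if $J'$ is a host, and the reverse holds otherwise. So if both or neither are hosts, making this exchange in every period removes a seam without increasing $\Phi$. This contradicts our choice. ∎

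### B. A sum over gaps

Fix a schedule with properties 1–3. We use the constants
$$c=\tfrac{\sqrt3-1}2\approx.36603,\qquad y=1-2c=2c^2\approx.26795,$$
$$\beta=2y=cm_*\approx.53590,\qquad \rho=2c-\beta=c\beta\approx.19615 .$$

For a window $j$ served at rate $r$ and any other window $i$, define
$$x_{ji}=\int_{i\cap j}\frac{1-r}{1-\theta},\qquad g_j=\sum_ix_{ji}=\frac{S_j-1}{1-\theta},\qquad o_j=\theta g_j,\qquad u_j=cmg_j .$$
Property 2 gives $x_{ji}+x_{ij}=|i\cap j|$. Hence, if $\alpha_j$ is the time during which only $j$ is open,
$$\alpha_j+o_j+\sum_ix_{ij}=1.\tag{3}$$

Put $\varphi(u)=\beta u-u^2/2$ and $f(D)=(D-c)^2-(D-\frac34)_+^2$. The function $f$ is convex and nonnegative. For a gap whose ends have parameters $u,u'$, let
$$D=1-G-u-u',\qquad V=f(D)-c^2+\varphi(u)+\varphi(u').$$

**Lemma 3.** *With $\sigma=m/(2-m)$, we have $2c^2\sigma^2\Phi\ge\sum_{\rm gaps}V$.*

*Proof.* Put $\omega=u/(2c)$ for each window and $Z=\omega+\omega'$ for each gap. Then $S=1+2\omega/\sigma$ and $\lambda=\frac32+\frac1\sigma+\frac1{2+2\sigma}$. Property 1 gives $\sum G=\sum\alpha_j$, so (3) yields $\sum(G+Z-1)=0$.

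Compute $\sigma^2\Phi$ from (1) and (2), and subtract $(\sigma(3-\lambda)+2)\sum(G+Z-1)$. This gives $\sigma^2\Phi=\sum R_\sigma$, where
$$R_\sigma=(Z-1)^2+2\omega\omega'+\frac{\sigma^2G^2}2+\Big(2\sigma Z-3\sigma+\frac{\sigma^2}2-\frac1{1+\sigma}\Big)G .$$
At $m=m_*$ we have $\sigma=1/c=3-y$. With $z=u+u'$, expansion gives
$$2c^2R_{1/c}=\tfrac12(z-2c)^2+uu'+G^2+2G(z-1+c)=V+(D-\tfrac34)_+^2.\tag{4}$$
For $\eta=\sigma-1/c\ge0$,
$$R_\sigma-R_{1/c}\ge G\big[\eta(1-D)/c-y\eta+\eta^2/2\big].$$
If $D\le0.9$, the right side is nonnegative. If $D>0.9$, then $G<0.1$ and it is at least $-y^2/20$. The term $(D-\frac34)^2$ in (4) covers this loss. ∎

**Lemma 4.** *Every cyclic schedule with properties 1–3 has $\sum_{\rm gaps}V\ge0$.*

Individual terms $V$ can be negative. The Appendix shows how nearby terms compensate for them. Lemmas 2–4 give $\Phi\ge0$, which completes the proof of Theorem 1.

## VI. Proof of Theorem 2

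In this section time is measured in slots.

### A. Lower bound

As in Section V-A, it suffices to consider periodic traces of the form in Proposition 1. Let the window of an update consist of all slots from its generation to its delivery. Lengths are now integers with $S\ge w$ and $G\ge-1$. Identities (1) and (2) still hold, and the summed AoI over one period equals (1) minus $T$.

A user receives nothing during a positive gap. Since $M<2N$, the number $n$ of updates per period satisfies
$$nB\le MT-(M-N)\sum G_+ .$$

Put $H=q+w+\frac12$ and $C=\frac14(q^2+q+2w^2)$. For each gap put $k=q-S-S'$, so $k\le q-2w$. Since $SS'\ge w(S+S'-w)$, the bracket in (1) is at least
$$H\Big(G+\frac{S+S'}2\Big)-C+Q,\qquad Q=\frac{k(k+1)}4+\frac{G^2}2-G\Big(k+w+\frac12\Big).$$
Summing gives the claimed bound $2H-1-CM/B$, provided that $Q+C(M-N)G_+/B\ge0$ for every gap.

For $G=0$ this holds because $k$ is an integer. For $G=-1$ we have $Q=\frac14(k+2)(k+3)+w-\frac12>0$.

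For $G\ge1$, put $e=C(M-N)/B-w-\frac12$. The expression is at least $\frac14k(k+1)-\frac12(k-e)_+^2$. This is nonnegative whenever $e\ge0.3(q-2w)\ge0$. As $b\to\infty$, we have $q-2w\to\infty$ and
$$\frac{e-0.3(q-2w)}b\to(m-1)\Big(\frac4{m^2}+\frac12\Big)-0.4-\frac{1.2}m .$$
The limit increases on $[1.55,2)$ and exceeds $0.016$ at $m=1.55$. The condition therefore holds for large $b$.

### B. Rounded fast–slow updating

Let $t_i=\lfloor2iB/M\rfloor$ and $\varepsilon_i=2iB/M-t_i$. For each $i$, give the user determined by the parity of $i$ a short window $[t_i,t_i+w]$ and a long window $L_i=[t_i+w,t_{i+2}]$.

Serve each short window at rate $B/w$, and serve the long window containing it at rate $M-B/w$. Each long window then needs $R=2B-wM$ further symbols.

The interval $[t_i+w,t_{i+1}]$ carries $R+M(\varepsilon_i-\varepsilon_{i+1})$ symbols. At constant rates, give $R/2+M\varepsilon_i$ of them to $L_{i-1}$ and $R/2-M\varepsilon_{i+1}$ to $L_i$. Every window then receives exactly $B$ symbols.

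As $b\to\infty$, we have $R/M\to\infty$ and $B/(wN)\to1$. Hence all rates lie in $[0,N]$ for large $b$.

This schedule has $nB=MT$. Every gap has $G=0$, one end of length $w$, and $k\in\{0,-1\}$. Thus every inequality in the lower bound is tight, and Lemma 1(ii) completes the proof. ∎

## VII. Proof of Theorem 3

### A. Lower bound

Let $F\ge0$ be convex and nonincreasing on $[1,\infty)$, and zero for large arguments. Then $\chi(r)=rF(1/r)$, with $\chi(0)=0$, is convex and nondecreasing on $[0,1]$.

Jensen's inequality gives $F(S_j)\le\int_{s_j}^{e_j}\chi(r)$. By convexity, $\sum_k\chi(r_k)$ is largest at the rate vector $(1,\dots,1,\theta,0,\dots,0)$. Hence the windows in $[0,T]$ satisfy
$$\sum_jF(S_j)\le T\big(p\chi(1)+\chi(\theta)\big).\tag{5}$$

For $h\ge1$, use $a_k\ge h-(h-a_k)_+$ and apply (5) with $F(S)=\frac12(h-S)_+^2$. Up to $O(1/T)$, the summed average age is at least
$$Kh-\frac p2(h-1)^2-\frac\theta2\Big(h-\frac1\theta\Big)_+^2,\tag{6}$$
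where the last term is absent if $\theta=0$.

If $\theta\le p/(K+p)$, the choice $h=1+K/p$ gives $U_1$. Otherwise, the choice $h=(K+p+1)/m$ gives
$$U_2\Big(1-\frac{p(1-\theta)^2}{\theta K(K+2p+2)}\Big).$$

We have $U=U_1$ exactly when $\theta\le\theta_1:=2p/(K+2p)$. Expression (6) is nonincreasing in $\theta$, and the relative loss in the last display decreases in $\theta$. So the relative loss against $U$ is at most its value at $\theta_1$, which is
$$\frac K{2(K+2p)(K+2p+2)}\le\frac K{2(K+2)(K+4)}\le\frac3{70}.$$
Now apply Lemma 1(i).

For the exact formula, take $h=b+q$ and use $\delta\ge h-(h-\delta)_+$ in each slot. A delivery with fluid window length $S$ contributes at most $F(S)=\sum_{i\ge0}(h-bS-i)_+$ to $\sum_t(h-\delta_t)_+$. Here $F(1)=q(q+1)/2$, and $\chi(\theta)=0$ because $\theta h\le b$. Thus (5) gives $\Delta^*\ge Kh-pq(q+1)/(2b)$.

### B. Staggered updating

Assign window $n$ to user $n\bmod K$. The windows $[n/p,\,n/p+1]$ at rate $1$ give summed average age $U_1$. If $\theta>0$, the windows $[n/m,\,(n+p+1)/m]$ at rate $m/(p+1)$ give $U_2$. Lemma 1(ii) yields the upper bound in (i).

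If $N\mid B$, start update $n$ at slot boundary $\lfloor nb/p\rfloor$ and serve it with $N$ symbols in each of $b$ slots. At most $p$ updates are open at once. Each interdelivery time $X$ is $q$ or $q+1$, and contributes
$$bX+\frac{X(X-1)}2=(b+q)X-\frac{q(q+1)}2 .$$
There are $p/b$ deliveries per slot, which gives the formula in (ii). ∎

## VIII. Conclusions and Discussions

For two users, the minimum AoI is now explicit to within three slots throughout $N<M<2N$. When $N\mid B$, transmit antennas beyond the first $N$ bring no benefit as long as $M/N\le2\sqrt3-2$. Above this threshold, unequal transmission times are asymptotically optimal, although the system is symmetric.

We have not found a closed form for the bounded correction in Theorem 1 for every $B$. For $K\ge3$ and $\theta>p/(K+p)$, we determine the leading constant only within the factor in Theorem 3.

## Appendix: Proof of Lemma 4

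We move parts of $\sum V$ between nearby gaps and windows until every remaining amount is nonnegative. All rules respect the period.

### A. The geometry of gaps

Let $\theta_*=m_*-1=1-\beta=\sqrt3\,y$. Since $\theta_*\le\theta<1$, every window satisfies
$$o+g=(1+\sqrt3)u,\qquad \tfrac{\sqrt3}2u\le o\le\tfrac u{2c}\le g\le\tfrac u\beta,\qquad S-1\le u.\tag{7}$$

Let $\ell$ be nested in $J$. Since $g_\ell\le g_J$, identity (3) for $J$ gives $mg_\ell\le o_J+g_\ell\le1$. Identity (3) for $\ell$ gives $g_J\ge x_{J\ell}=1-o_\ell$, that is, $u_J-c\ge\theta(c-u_\ell)$. Consequently
$$u_\ell\le c\le u_J,\qquad u_J+\theta_*u_\ell\ge\beta,\qquad\varphi(u_\ell)\ge.35u_\ell\ge\rho o_\ell+.08u_\ell.\tag{8}$$

By property 3, each gap is of exactly one of the following kinds.

- **The inner gap of a plain window $j$.** This is the other user's gap containing the time when only $j$ is open. On each side, its end is the neighbor of $j$ (at a crossing) or the nearest window nested in that neighbor (at a seam).
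- **An inner gap of a host $J$.** It joins two consecutive windows nested in $J$, or it joins the first or last of these to a neighbor of $J$ at a crossing.
- **The gap of length zero at a seam.**

For an outer window $j$ with neighbor $i$, attach the number $\xi=x_{ji}-u_j$ to the gap that $j$ bounds on the side of $i$. At a seam, $x_{ji}=0$. If a nested window $\ell$ bounds the inner gap of a plain window and lies at distance $d$ from the seam, attach $\xi=-d-u_\ell$.

By (3), the inner gap of a plain window $j$ has
$$D=o_j+\xi+\xi'.\tag{9}$$
An inner gap of a host $J$ has $G\le\alpha_J$, and each nested end has $x_{\ell J}=g_\ell\ge u_\ell$. Hence
$$D\ge o_J+\xi\ \text{ if one end is a neighbor of }J,\qquad D\ge o_J\ \text{ otherwise}.\tag{10}$$

### B. Transfers

Call an outer window *light* if it is plain and $u\le.43$. All other outer windows are *heavy*. By (8), every heavy window has $u\ge c$.

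With $u_0=2y/\sqrt3\approx.30940$, define
$$\psi(\xi)=\begin{cases}y^2-(y-\xi)_+^2,&\xi\ge0,\\ \frac12|\xi|\min\{|\xi|,u_0\},&\xi<0.\end{cases}$$
On $[0,\infty)$ this function is concave, nondecreasing and subadditive.

**Lemma 5.** *A light window with attached numbers $\xi,\xi'$ satisfies*
$$\rho(o+\xi+\xi')+\psi(o)+\psi(\xi)+\psi(\xi')\le2\varphi(u),\tag{11}$$
$$\rho\xi+\psi(\xi)+\psi(o)\ge\max\{0,-\xi/8\}.\tag{12}$$

*Proof.* By (7), $\xi+\xi'=g-2u\in[-u,0]$, and both numbers lie in $[-u,g-u]$. So at most one is positive, and its positive part plus $o$ is at most $\sqrt3u$. The negative parts sum to at most $u$. Therefore
$$\psi(o)+\psi(\xi)+\psi(\xi')\le2\psi(\tfrac{\sqrt3}2u)+\psi(-u)\le2\sqrt3\,yu-u^2 .$$
The last step is an equality for $u\le u_0$. For larger $u$ it reads $(u-u_0)(u-\sqrt3y)\le0$. Since $o+\xi+\xi'=2cu$ and $2c\rho+2\sqrt3y=2\beta$, we obtain (11).

Inequality (12) is clear for $\xi\ge0$. If $\xi=-s<0$, then $s\le u\le.43$ and $o\ge\sqrt3s/2$. Hence $(\psi(o)+\psi(\xi))/s$ is at least $\sqrt3y-s/4$ when $s\le u_0$, and at least $y^2/.43+u_0/2$ otherwise. Both exceed $.3216>\rho+\frac18$. ∎

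Start with the amount $V$ in each gap, and apply three rules.

- **(T1)** Each light window withdraws its two terms $\varphi(u)$. It places $\rho\xi+\psi(\xi)$ in each gap that it bounds, and $\rho o+\psi(o)$ in its inner gap.
- **(T2)** If a nested window $\ell$ bounds the inner gap of a light window, its term $\varphi(u_\ell)$ there is replaced by $\rho\xi+\psi(\xi)$. The difference goes to its host. It is at least $\varphi(u_\ell)+.04|\xi|$, because $\rho-u_0/2>.04$.
- **(T3)** For each crossing of a light window $i$ with a heavy window $J$, move $\psi(o_i)$ from the inner gap of $i$ to the inner gap of $J$ that $i$ bounds.

By (11), these rules do not increase the total. In an inner gap of a heavy window, a light end now contributes the left side of (12).

Two kinds of gaps are now nonnegative on their own.

*The inner gap of a light window, with no heavy end.* By (9), it holds
$$f(D)-c^2+\rho D+\psi(o)+\psi(\xi)+\psi(\xi').$$
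The first three terms equal $(D-y)^2-(D-\frac34)_+^2-y^2$, which is at least $-\psi(D_+)$. Since $\psi\ge0$, monotonicity and subadditivity on $[0,\infty)$ show that the total is nonnegative.

*An inner gap of a host $J$ with two nested ends.* Put $z=u+u'$. The gap holds at least $f(D)-c^2+.35z$, and
$$D\ge o_J\ge\theta_*(2-o-o')\ge.928-.634z .$$
If $z\le.3$, then $D\ge2c$ and $f(D)\ge c^2$. If $.3\le z\le.39$, then $f(D)\ge.09$ and $.35z\ge.105$. If $z\ge.39$, then $.35z\ge c^2$. In each case the amount is nonnegative.

Every other gap either has a heavy end or is an inner gap of a heavy window. We call the remaining gaps with no heavy end *orphans*, and charge each to the heavy window whose inner gap it is.

### C. Gaps with a heavy end

In these gaps $D\le1-c<\frac34$, so $f(D)=(D-c)^2$. For a heavy window write $v=u-2c\ge-c$. If both ends are heavy, (4) gives
$$V\ge\tfrac12v^2+\tfrac12v'^2+2(uu'-c^2)+\rho G.\tag{13}$$

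A heavy window $J$ receives a *share* from the gap that it bounds on each side. There are four types of side.

**(a) A crossing with a heavy neighbor.** The share is at least
$$A=\tfrac12v^2-(-v-\rho/2)_+^2 .$$
If the other end is heavy, this follows from (13). Otherwise the other end contributes a nonnegative amount, by (8) or (12). Then $J$ takes $f(D)-c^2+\varphi(u)$, which is at least $A$ because $D\le1-u$. The term $\varphi(u_\ell)$ of a nested end remains unused.

**(b) A crossing with a light neighbor $i$.** Put $x=x_{Ji}$, so $x\le1$ by (3). We claim that the share is at least
$$\tfrac12v|v|+\rho(1-x)+\tfrac13e^2,\qquad e=(x-u-y)_+.\tag{14}$$
Note that $e\le c$, and that $e=0$ when $v\ge0$.

Suppose first that the other end is not heavy. After the transfers, (9) shows that the gap holds exactly
$$-\tfrac12v^2+\rho(1-x)+(D-y)^2+\psi(\xi'),\qquad D=x-u+o_i+\xi'.$$
If $v\ge0$, then $D\le1-u=y-v$, and (14) follows.

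If $v<0$, it suffices to show $(D-y)^2+\psi(\xi')\ge e^2/3$ when $e>0$. In that case $D-y\ge e+\xi'$, so the claim is clear for $\xi'\ge0$. For $\xi'=-s$ with $0<s\le u_0$, use $(e-s)_+^2+s^2/2\ge e^2/3$. For $s>u_0$, use $\psi(\xi')\ge u_0^2/2>c^2/3$.

Suppose next that the other end is heavy, with primed parameters. The gap holds $V+\rho o_i-\psi(o_i)$, and $G+o_i=1-x-x'$. Put $\bar u=\min\{u,2c\}$. Use (13), $\psi(o_i)\le y^2$ and $\rho+y^2=2c^2$. After both ends receive the first two terms of (14), the remainder is at least
$$(2c-\bar u)^2+(2c-\bar u')^2+2\bar u\bar u'-4c^2=(\bar u+\bar u'-2c)^2\ge(\bar u-c)^2+(\bar u'-c)^2 .$$
It remains to check that $e\le\sqrt3(u-c)$ when $v<0$. A host has $x\le S-1\le u$, so $e=0$. A plain heavy window has $u>.43$, so $e\le\frac{\sqrt3}2u-y\le\sqrt3(u-c)$.

**(c) A seam with a light neighbor.** Here $J$ is a host. The first computation in (b) applies with $x=1$ and with $o_i$ omitted. The share is at least $v^2/2$ if $v\ge0$, and at least $-v^2/6$ otherwise.

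**(d) A seam with a heavy neighbor.** By (13), each end receives $v^2/2$ for its own $v$. Let $I$ be the host end, and let $\ell$ be its nested window nearest the seam. The plain end, with parameter $u>.43$, also takes $2(uu_I-c^2)$ and the term $\varphi(u_\ell)$ in its own inner gap. By (8), this extra amount is at least
$$.86u_I+.35u_\ell-2c^2\ge\tfrac34\beta-2c^2=c^2 .$$

In all four types the share is at least $v|v|/2$.

### D. The balance of a heavy window

We show that the shares of each heavy window $J$, its orphans, and the other amounts it collects have a nonnegative sum. If $J$ is plain, then $v>-.31$. If $J$ is a host with $v<0$, then (8) gives, for every $\ell$ nested in $J$,
$$u_\ell\ge2(|v|-\rho)_+.\tag{15}$$

**Case 1: $J$ is plain and has a side of type (d).** That side gives at least $v^2/2+c^2$, and the other gives at least $-v^2/2$. There is at most one orphan, and it holds at least $-c^2$.

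**Case 2: $J$ is plain with sides (a), (a).** There is no orphan, and $A\ge0$ because $v>-.31$.

**Case 3: $J$ is plain with sides (a), (b).** There is no orphan, and we may assume $v<0$. The shares total at least
$$\rho(1-x)+\tfrac13(x-u-y)_+^2-(|v|-\rho/2)_+^2 .$$
On the range $x\le\min\{1,u/\beta\}$ we have $x-u-y\le\rho$, so this expression decreases in $x$.

If $u\ge\beta$, then $|v|\le\rho$, and setting $x=1$ gives at least $v^2/3-v^2/4$. Otherwise $u=\beta-s$ with $0<s<.106$, and setting $x=u/\beta$ gives
$$cs+\tfrac13\big(\rho-\tfrac{\sqrt3}2s\big)^2-\big(\tfrac\rho2+s\big)^2\ge.0032+.056s-.75s^2>0 .$$

**Case 4: $J$ is plain with sides (b), (b), or is a host with a side of type (b).** Use the tangent bound $f(D)\ge(D-c)/8-1/256$ together with (9), (10) and (12). Apart from the term $\varphi(u_\ell)$ of a nested end, each orphan holds at least
$$E=(o_J-c)/8-1/256-c^2 .$$
Note that $E>-\rho$. Put $W=v|v|+\rho(2-g_J)+E$.

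A plain window has one orphan and $x+x'=g_J$. Its balance is therefore at least $W$.

A host has one orphan for each side of type (b). Let $\ell$ be the nested end of one of them. The values $x$ on these sides sum to at most $g_J-x_{J\ell}=g_J-1+o_\ell$. A second such side adds $\rho+E>0$ to the estimate. By (8), the balance is at least $W+.08u_\ell$.

By (7),
$$W\ge v|v|-\kappa v+.0199,\qquad\kappa=c-\tfrac{\sqrt3}{16}\in(.257,.258).$$
For $v\ge0$ this is positive, since $\kappa^2/4<.0167$. On $[-.31,0]$ it is concave and positive at both endpoints. The range $-c\le v\le-.31$ occurs only for hosts. There (15) adds $.16(|v|-\rho)$, and the sum is again concave and positive at both endpoints.

**Case 5: $J$ is a host with no side of type (b).** There is no orphan, and we may assume $v<0$.

On a side of type (a), $J$ also collects the unused term $\varphi(u_\ell)$ in its inner gap on that side. By (8) and (15),
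$$(|v|-\rho/2)_+^2-\tfrac14v^2\le\tfrac14(|v|-\rho)_+\le\varphi(u_\ell),$$
so this side gives at least $v^2/4$. A side of type (d) gives $v^2/2$. Either amount covers the loss $v^2/6$ on a side of type (c).

Finally, suppose that both sides have type (c). Since $S_J\le1+u<2$, the host contains exactly one nested window $\ell$, and it overlaps no other window. Adding (3) for $J$ and for $\ell$ gives $\alpha_J=(|v|-u_\ell)/c\ge0$. The two numbers attached to $\ell$ thus satisfy
$$|\xi|+|\xi'|=\alpha_J+2u_\ell\ge2|v| .$$
By (T2), $J$ collects at least
$$2\varphi(u_\ell)+.08|v|\ge1.4(|v|-\rho)_++.08|v|\ge v^2/3,$$
which covers both sides.

These cases exhaust the heavy windows, so $\sum V\ge0$. ∎

## References

[1] S. Feng and J. Yang, "Precoding and scheduling for AoI minimization in MIMO broadcast channels," *IEEE Trans. Inf. Theory*, 2022; arXiv:2009.00171.

[2] S. Feng, C. Gong, and W. Zhang, "Age of information in MIMO broadcast channels: A finite-state characterization," arXiv:2612.19837, 2026.

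[3] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" in *Proc. IEEE INFOCOM*, 2012.

[4] Y. Sun, E. Uysal-Biyikoglu, R. D. Yates, C. E. Koksal, and N. B. Shroff, "Update or wait: How to keep your data fresh," *IEEE Trans. Inf. Theory*, 2017.

[5] I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, and E. Modiano, "Scheduling policies for minimizing age of information in broadcast wireless networks," *IEEE/ACM Trans. Netw.*, 2018.

[6] E. O. Gamgam, N. Akar, and S. Ulukus, "Minimizing age of information with generate at will status updates and age-agnostic cyclic scheduling," arXiv:2311.18791, 2023.

[7] M. Wegener and E. A. Jorswieck, "Open-loop transmission with discrete blocklengths: Characterization of AoI-optimal schedules," arXiv:2608.02231, 2026.
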